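\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{vor}{Assumption}[section]
\newtheorem{theorem}[vor]{Theorem}
\newtheorem{prop}[vor]{Proposition}
\newtheorem{lem}[vor]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eH}{e_{\mathrm{H}}}
\newcommand{\EH}{\mathcal{E}_{\mathrm{H}}}
\newcommand{\muH}{\mu_{\mathrm{H}}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{A short proof of Bogoliubov's approximation for translation-invariant Bose gases}
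\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textsc{Abstract}. Brooks and Seiringer showed that the ground state energy of $N$ self-bound bosons in the mean field regime equals $N\eH+\inf\sigma(\bH)+o(1)$, where $\eH$ is the Hartree energy and $\bH$ the Bogoliubov Hamiltonian. We give a short proof of this theorem, and of the accompanying condensation result, under slightly weaker assumptions. We add to the Hamiltonian a bounded periodic pair interaction of strength $\eps$ that removes the translational zero modes, and show that it changes the ground state energy by at most $C\sqrt\eps$, uniformly in $N$. The perturbed system can then be treated by the methods for non-degenerate condensates.
\end{abstract}

\section{Introduction and Main Results}

Consider $N\geq 2$ bosons in $\R^d$, $d\geq 1$, described by the Hamiltonian
\begin{align}
\label{eq:HN}
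H_N:=\sum_{j=1}^N T_j+\frac{1}{N-1}\sum_{i<j}v(x_i-x_j)
\end{align}
on $\bigotimes_{\mathrm s}^N L^2(\R^d)$. There is no external potential, so $H_N$ commutes with translations and the particles are held together only by their mutual attraction. We call normalized vectors \emph{states}, and we write $\av{A}_\Psi$ for the quadratic form of $A$ at $\Psi$, whether or not $\Psi$ is normalized. Product states show that $E_N:=\inf\sigma(H_N)$ is at most $N\eH$, where
\begin{align*}
\eH:=\inf_{\|u\|=1}\EH[u],\qquad \EH[u]:=\av{T}_u+\frac12\iint |u(x)|^2v(x-y)|u(y)|^2\dd x\dd y .
\end{align*}

Lewin, Nam and Rougerie \cite{LNR} proved that $E_N/N\to\eH$ for a large class of models. According to Bogoliubov \cite{B}, the next term is the ground state energy of the quantized Hessian of $\EH$. For non-degenerate minimizers this was established in \cite{S,GS,LNSS,NS}. For \eqref{eq:HN} the minimizers form a continuous family and the Hessian has a kernel. This case was settled by Brooks and Seiringer \cite{BS}, who went on to treat the related problem for the polaron \cite{BS2}. Their proof straightens the family of minimizers by a nonlinear unitary transformation of Fock space, and then expands the transformed Hamiltonian term by term. The purpose of this paper is to prove their two theorems without such a transformation.

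\begin{vor}
\label{ass:I}
We have $T=(m^2-\Delta)^s-m^{2s}$ with $m>0$ and $0<s\leq 1$. The potential $v$ is real and even, tends to zero at infinity, and obeys
\begin{align}
\label{eq:relative}
-\lambda T-\Lambda\leq v\leq |v|\leq \Lambda(T+1)
\end{align}
for some $0<\lambda<2$ and $\Lambda>0$. Moreover $\eH<0$, and there is a real function $u_0$ such that the minimizers of $\EH$ are exactly the functions $e^{i\theta}u_0(\,\cdot-y)$ with $\theta\in\R$, $y\in\R^d$.
\end{vor}

Since $v$ enters only through its quadratic form on $H^s(\R^d)$, it may also be a signed measure that is a function outside a bounded set. In that case $|v|$ denotes its total variation. For an $N$-particle state we denote by $\gamma^{(k)}_N$ the $k$-particle density matrix, normalized to have trace one.

\begin{theorem}
\label{thm:BEC}
Under Assumption \ref{ass:I} there are states $\Psi_N$ with $\av{H_N}_{\Psi_N}-E_N\to 0$ and $\av{\gamma_N^{(1)}}_{u_0}\to 1$ as $N\to\infty$.
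\end{theorem}

To state the second theorem, let $P$ be the projection onto $u_0$, $Q:=1-P$ and $\cH_0:=\{u_0\}^\perp$. By \eqref{eq:relative} and the Cauchy--Schwarz inequality,
\begin{align}
\label{eq:conv}
\big\|\,|v|*|f_1f_2|\,\big\|_\infty\leq C\|f_1\|_{H^s}\|f_2\|_{H^s}.
\end{align}
In particular $V:=v*u_0^2$ is bounded. With $\muH:=\av{T+V}_{u_0}$ and $D:=T+V-\muH$, the Euler--Lagrange equation reads $Du_0=0$, so we may regard $D$ as an operator on $\cH_0$. Let $K$ be the compression to $\cH_0$ of the operator with kernel $u_0(x)v(x-y)u_0(y)$. It is bounded, with norm at most $\||v|*u_0^2\|_\infty$. For $z=f_1+if_2\in\cH_0$ with $f_1,f_2$ real, one has
\begin{align*}
\EH\big[\sqrt{1-\|z\|^2}\,u_0+z\big]=\eH+\av{D+2K}_{f_1}+\av{D}_{f_2}+O\big(\|z\|_{H^s}^3\big).
\end{align*}
The next assumption says that this Hessian degenerates only along the translations.

\begin{vor}
\label{ass:II}
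The derivatives $\partial_1u_0,\dots,\partial_du_0$ belong to $H^s(\R^d)$. There is an $\eta>0$ such that, for real $f\in\cH_0\cap H^s(\R^d)$,
\begin{align*}
\av{D}_f\geq\eta\|f\|^2,\qquad\text{and}\qquad \av{D+2K}_f\geq\eta\|f\|^2\quad\text{if }f\perp\partial_1u_0,\dots,\partial_du_0 .
\end{align*}
\end{vor}

Choose a real orthonormal basis $u_1,u_2,\ldots\in H^s(\R^d)$ of $\cH_0$ and write $a_j:=a(u_j)$ for the annihilation operators. The Bogoliubov Hamiltonian on the Fock space $\cF_0$ over $\cH_0$ is
\begin{align}
\label{eq:Bog}
\bH:=\dG(D+K)+\frac12\sum_{i,j\geq1}\av{u_i,Ku_j}\big(a_ia_j+a_i^\dagger a_j^\dagger\big).
\end{align}
We first read \eqref{eq:Bog} as a quadratic form on the form domain of $\bS:=\dG(S)$, where $S:=Q(T+1)Q$. Lemma \ref{lem:coercive} shows that this form is bounded below and closable, and its closure defines the operator $\bH$.

\begin{theorem}
\label{thm:main}
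Under Assumptions \ref{ass:I} and \ref{ass:II},
\begin{align*}
E_N=N\eH+\inf\sigma(\bH)+o_{N\to\infty}(1).
\end{align*}
\end{theorem}

These are the two main theorems of \cite{BS}, except that two hypotheses made there are not needed: that the marginals of $u_0^2$ have unique medians, and that $u_0\in H^2(\R^d)$. In particular, all examples of \cite{BS} are covered. They are Newtonian attraction in $\R^3$, with non-relativistic or (at small coupling) pseudo-relativistic kinetic energy, and the attractive delta interaction on the line.

\medskip
\textbf{Proof strategy}. For a suitable fixed $\kappa>0$, define $g:\R^d\to\R^d$ by $g_r(y):=\sin(\kappa y_r)$. We compare $H_N$ with the \emph{pinned} Hamiltonian
\begin{align}
\label{eq:pinned}
H_N^\eps:=H_N+\eps W_N,\qquad W_N:=\frac1{N-1}\sum_{i<j}g(x_i)\cdot g(x_j),\qquad 0\leq\eps\leq1,
\end{align}
whose ground state energy we call $E_N^\eps$. For $\eps>0$, the Hartree minimizers of the pinned model form a lattice of translates of $u_0$, and they are non-degenerate. The central observation, Lemma \ref{lem:pin}, is that
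\begin{align*}
E_N^\eps\leq E_N+C\sqrt\eps\qquad\text{uniformly in }N.
\end{align*}
The reason is that the numbers $N^{-1}\sum_je^{i\kappa x_{j,r}}$ can be localized on the scale $N^{-1/2}\eps^{-1/4}$ at an energy cost $C\sqrt\eps$, after which a translation rotates them close to the real axis. This requires no information about the ground state. It then suffices to bound $E_N^\eps$ from below for fixed $\eps$, and to let $\eps\to0$ at the very end.

Penalizing the center of mass is an old remedy for spurious translational modes in nuclear physics \cite{GL}. Here the center of mass, which a single distant particle can displace, is replaced by a circular mean, so that the penalty is a bounded pair interaction. The remaining steps adapt known arguments. Lemma \ref{lem:cluster} is a geometric localization in the spirit of \cite{Lew,LNR,BS}. The trimmed mean in Proposition \ref{prop:cond} is a version of the regularized median of \cite{BS}, and selecting one of several condensates by means of the de Finetti theorem goes back to \cite{NS}. The cutoff in the number of excitations and the Fock space expansion follow \cite{LS,LNSS}. All of these steps are proved below. Apart from standard functional analysis, the only result we quote is the quantum de Finetti theorem.

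\medskip
\textbf{Outline}. Section \ref{sec:BEC} contains the pinning estimate, condensation for the pinned model, and the proof of Theorem \ref{thm:BEC}. In Section \ref{sec:Fock} we expand $H_N^\eps$ around the condensate. Theorem \ref{thm:main} is proved in Section \ref{sec:energy}, which is the only place where Assumption \ref{ass:II} is used.

\section{Condensation of Approximate Ground States}
\label{sec:BEC}

From now on Assumption \ref{ass:I} is in force. Constants $C$ may change from line to line. They do not depend on $N$, nor on the auxiliary parameters unless a subscript says so. We write $x_{j,r}$ for the $r$-th coordinate of $x_j$, and $\bP_\Psi$ for the probability measure with density $|\Psi|^2$.

Put $v_{12}:=v(x_1-x_2)$ and $h_{12}:=\frac12(T_1+T_2+v_{12})$, so that $\av{H_N}_\Psi=N\av{h_{12}}_\Psi$ for symmetric $\Psi$. Applying \eqref{eq:relative} in either variable gives
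\begin{align}
\label{eq:twobody}
|v_{12}|\leq\Lambda(T_j+1)\quad(j=1,2),\qquad h_{12}\geq\tfrac{2-\lambda}{4}(T_1+T_2)-\tfrac\Lambda2 .
\end{align}
Hence $E_N\geq-CN$, and $\av{T_1}_\Psi$ and $\av{|v_{12}|}_\Psi$ are uniformly bounded on states with $\av{H_N}_\Psi\leq CN$.

\subsection{Localization and Pinning}

We begin with the IMS formula for $T$, cf.\ \cite[Lemma 7]{LL}.

\begin{lem}
\label{lem:IMS}
Let $\chi_w$ be real functions on $\R^d$, indexed by a measure space, with $\int\chi_w^2\dd w=1$ and $\int|\chi_w(x)-\chi_w(y)|^2\dd w\leq b^2|x-y|^2$. Then
\begin{align*}
\int\av{T}_{\chi_wu}\dd w\leq\av{T}_u+Cb^2\|u\|^2 .
\end{align*}
\end{lem}

\begin{proof}
Let $k_\tau$ be the kernel of $e^{\tau\Delta}$. Since $\int k_\tau(x)|x|^2\dd x=2d\tau$,
\begin{align*}
&\int\av{1-e^{\tau\Delta}}_{\chi_wu}\dd w-\av{1-e^{\tau\Delta}}_u\\
&\qquad=\frac12\iiint\overline{u(x)}u(y)k_\tau(x-y)|\chi_w(x)-\chi_w(y)|^2\dd w\dd x\dd y\leq d\tau b^2\|u\|^2 .
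\end{align*}
If $s=1$, divide by $\tau$ and let $\tau\to0$. If $s<1$, integrate over $\tau$, using
$T=\frac{s}{\Gamma(1-s)}\int_0^\infty(1-e^{\tau\Delta})e^{-m^2\tau}\tau^{-1-s}\dd\tau$.
\end{proof}

\begin{lem}
\label{lem:loc}
Let $\xi:(\R^d)^N\to\R^k$, $k\leq 2d$, be permutation-invariant, with
\begin{align}
\label{eq:Lip}
|\xi(x)-\xi(x')|\leq\frac2N\sum_{j=1}^N|x_j-x_j'| .
\end{align}
For all $\ell>0$ and $\eps\in[0,1]$ there are a point $w\in\R^k$ and a state $\Psi$ supported in $\{|\xi-w|\leq\ell\}$ such that $\av{H_N^\eps}_\Psi\leq E_N^\eps+C/(N\ell^2)$.
\end{lem}

\begin{proof}
Fix a real $\varphi\in C_c^\infty(\R^k)$ supported in the unit ball with $\|\varphi\|=1$, and set $\chi_w:=\ell^{-k/2}\varphi((\xi-w)/\ell)$. Then $\int\chi_w^2\dd w=1$, and Lemma \ref{lem:IMS} applies in each of the $N$ variables with $b=2\|\nabla\varphi\|/(N\ell)$. The potential energy is unaffected by the localization. For a state $\Phi$ with $\av{H_N^\eps}_\Phi\leq E_N^\eps+1/(N\ell^2)$ we therefore get
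\begin{align*}
\int\av{H_N^\eps}_{\chi_w\Phi}\dd w\leq E_N^\eps+\frac{C}{N\ell^2},\qquad\int\|\chi_w\Phi\|^2\dd w=1 .
\end{align*}
Thus $\Psi=\chi_w\Phi/\|\chi_w\Phi\|$ has the required properties for some $w$.
\end{proof}

We now fix $\kappa\in(0,1]$ so small that $\rho_r:=\int e^{i\kappa y_r}u_0(y)^2\dd y\neq0$ for $r=1,\dots,d$. Neither theorem is affected if $u_0$ is replaced by a translate, so we may assume that all $\rho_r$ are positive. Then
\begin{align}
\label{eq:phase}
\av{g_r}_{u_0(\cdot-y)}=\rho_r\sin(\kappa y_r).
\end{align}
This vanishes for all $r$ exactly when $y$ lies in the lattice $\cL:=\frac\pi\kappa\Z^d$. Translations by elements of $\cL$ change each $g_r$ at most by a sign, so they leave $H_N^\eps$ invariant.

\begin{lem}[Cost of pinning]
\label{lem:pin}
For all $N\geq 2$ and $\eps\in(0,1]$ we have $H_N^\eps\geq H_N-d\eps$ and
\begin{align*}
E_N^\eps\leq E_N+C\sqrt\eps .
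\end{align*}
\end{lem}

\begin{proof}
Define $\zeta:(\R^d)^N\to\mathbb C^d\simeq\R^{2d}$ by $\zeta_r:=N^{-1}\sum_je^{i\kappa x_{j,r}}$. Then
\begin{align*}
W_N=\frac{N^2|\mathrm{Im}\,\zeta|^2-\sum_j|g(x_j)|^2}{2(N-1)},\qquad\text{so}\qquad-d\leq W_N\leq N|\mathrm{Im}\,\zeta|^2 .
\end{align*}
This gives the first claim. Since $\zeta$ satisfies \eqref{eq:Lip}, Lemma \ref{lem:loc} for the unpinned Hamiltonian provides $w\in\mathbb C^d$ and a state $\Psi$ supported in $\{|\zeta-w|\leq\ell\}$ with $\av{H_N}_\Psi\leq E_N+C/(N\ell^2)$. Translating all particles by $y$ leaves $H_N$ invariant and multiplies $\zeta_r$ by $e^{i\kappa y_r}$. We may therefore assume that $w\in\R^d$. Then $|\mathrm{Im}\,\zeta|\leq\ell$ on the support of $\Psi$, whence
\begin{align*}
E_N^\eps\leq\av{H_N^\eps}_\Psi\leq E_N+\frac{C}{N\ell^2}+\eps N\ell^2 .
\end{align*}
Choose $N\ell^2=\eps^{-1/2}$.
\end{proof}

\subsection{Absence of Splitting}

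The next lemma shows that in a state of low energy almost all particles belong to one cluster.

\begin{lem}
\label{lem:cluster}
If $\Psi_N$ are states with $\av{H_N}_{\Psi_N}=E_N+o(N)$, then
\begin{align*}
\lim_{L\to\infty}\limsup_{N\to\infty}\,\bP_{\Psi_N}\big(|x_1-x_2|>L\big)=0 .
\end{align*}
\end{lem}

\begin{proof}
Put $e_n:=E_n/n$. If a function $\Phi$ is symmetric in a group of $n$ variables that includes $x_1$ and $x_2$, then freezing the other variables shows that
\begin{align}
\label{eq:group}
\av{h_{12}}_\Phi\geq e_n\|\Phi\|^2 .
\end{align}
In particular, $e_n$ is non-decreasing, with a limit $e_\infty\leq\eH<0$.

Let $\alpha>0$. By slightly smoothing the indicator function of a unit cube, we find a real Lipschitz function $\theta$ supported in $[-1,1]^d$ with $\sum_{z\in\Z^d}\theta(\,\cdot-z)^2=1$ and $\int\theta^4>1-\alpha$. For $L>0$, $a\in[0,1]^d$ and $\sigma\in(\Z^d)^N$, set
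\begin{align*}
\Psi_\sigma:=\Psi_N\prod_{j=1}^N\theta(x_j/L-a-\sigma_j).
\end{align*}
The numbers $\|\Psi_\sigma\|^2$ form a permutation-invariant probability distribution on the labels $\sigma$. Let $n(\sigma)$ be the number of indices $j$ with $\sigma_j=\sigma_1$, and fix $k\geq2$. By permutation invariance, the event $\{\sigma_2=\sigma_1,\ n(\sigma)<k\}$ has probability at most $k/(N-1)$.

Apply Lemma \ref{lem:IMS} in $x_1$ and $x_2$. Then use \eqref{eq:group} with $n=n(\sigma)$ if $\sigma_1=\sigma_2$, and $h_{12}\geq-|v_{12}|$ otherwise. As $e_2\leq e_k<0$, this gives
\begin{align*}
\av{h_{12}}_{\Psi_N}\geq e_k\av{p_a}_{\Psi_N}-\frac{k|e_2|}{N-1}-\av{(1-p_a)|v_{12}|}_{\Psi_N}-\frac{C_\alpha}{L^2},
\end{align*}
where $p_a:=\sum_z\theta(x_1/L-a-z)^2\,\theta(x_2/L-a-z)^2$. Averaging over $a$ replaces $p_a$ by $p((x_1-x_2)/L)$, with $p(t):=\int\theta(y+t)^2\theta(y)^2\dd y$. The function $p$ takes values in $[0,1]$, is supported in $[-2,2]^d$, and exceeds $1-\alpha$ on some ball $\{|t|\leq r_\alpha\}$. The averaged interaction term is therefore at most $C\alpha+\sup_{|x|\geq r_\alpha L}|v(x)|$ when $L$ is large.

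Since $\av{h_{12}}_{\Psi_N}\to e_\infty$, letting first $N\to\infty$ and then $k\to\infty$ yields
\begin{align*}
|e_\infty|\limsup_{N\to\infty}\big\langle1-p\big((x_1-x_2)/L\big)\big\rangle_{\Psi_N}\leq C\alpha+\sup_{|x|\geq r_\alpha L}|v(x)|+\frac{C_\alpha}{L^2}.
\end{align*}
The expectation on the left is at least $\bP_{\Psi_N}(|x_1-x_2|>2\sqrt d\,L)$. Now let $L\to\infty$ and then $\alpha\to0$.
\end{proof}

\subsection{Selection of One Condensate}

We use the quantum de Finetti theorem of St{\o}rmer and Hudson--Moody \cite{St,HM} in the following form \cite[Theorem 2.1]{LNR}. \emph{Let $\gamma^{(k)}$, $k\geq1$, be non-negative operators of trace one on $\bigotimes_{\mathrm s}^kL^2(\R^d)$, each the partial trace of the next. Then there is a Borel probability measure $\nu$ on the unit sphere of $L^2(\R^d)$ such that}
\begin{align}
\label{eq:deF}
\gamma^{(k)}=\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\dd\nu(u)\qquad\text{\emph{for all }}k .
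\end{align}
Let $\cN:=\sum_jQ_j$ be the number of particles outside $u_0$.

\begin{prop}
\label{prop:cond}
For fixed $\eps,\delta\in(0,1]$ there are states $\Psi_N$ in the range of $\one(\cN\leq\delta N)$ such that $\av{H_N^\eps}_{\Psi_N}-E_N^\eps\to0$ as $N\to\infty$.
\end{prop}

\begin{proof}
We must show that the infimum of $\av{H_N^\eps}_\Psi-E_N^\eps$ over such states tends to zero. It is enough to prove this along a subsequence of any given subsequence, so we pass to subsequences freely.

\emph{Step 1: Tightness.} Let $Y_r(x)$ be the mean of the numbers $x_{1,r},\dots,x_{N,r}$ after the $\lfloor N/4\rfloor$ smallest and the $\lfloor N/4\rfloor$ largest have been discarded. Sorting is a contraction in $\ell^1$, so $Y=(Y_1,\dots,Y_d)$ satisfies \eqref{eq:Lip}. Translating all particles by $y$ adds $y$ to $Y$. Lemma \ref{lem:loc} with $\ell=1$, followed by a translation in $\cL$, thus gives states $\Phi_N$ with
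\begin{align}
\label{eq:PhiN}
\av{H_N^\eps}_{\Phi_N}\leq E_N^\eps+C/N,\qquad|Y|\leq C\ \text{ on the support of }\Phi_N .
\end{align}
By Lemma \ref{lem:pin} we have $\av{H_N}_{\Phi_N}\leq E_N+C$. Hence $\av{T_1}_{\Phi_N}\leq C$, and Lemma \ref{lem:cluster} applies. More than $N/4$ of the numbers $x_{j,r}$ are $\leq Y_r$, and more than $N/4$ are $\geq Y_r$. So if $|x_{1,r}-Y_r|>L$, more than $N/4$ particles are at distance greater than $L$ from $x_1$. By symmetry,
\begin{align*}
\bP_{\Phi_N}\big(|x_{1,r}-Y_r|>L\big)\leq4\,\bP_{\Phi_N}\big(|x_1-x_2|>L\big).
\end{align*}
It follows that $\lim_{L\to\infty}\limsup_{N\to\infty}\bP_{\Phi_N}(|x_1|>L)=0$.

\emph{Step 2: The limit.} Along a subsequence, the density matrices $\gamma_N^{(k)}$ of $\Phi_N$ have weak-$*$ limits $\gamma^{(k)}$ for all $k$. The operator $X_L:=\big(\one(|x|\leq L)\,\one(T\leq L)\big)^{\otimes k}$ is a compact contraction, and
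\begin{align*}
\big|1-\mathrm{Tr}\,[\gamma_N^{(k)}X_L]\big|\leq k\,\bP_{\Phi_N}(|x_1|>L)^{1/2}+k\big(\av{T_1}_{\Phi_N}/L\big)^{1/2}.
\end{align*}
Step 1 therefore gives $\mathrm{Tr}\,\gamma^{(k)}=1$. For non-negative operators, weak convergence together with convergence of the traces implies convergence in trace norm \cite{We}. So the $\gamma^{(k)}$ are consistent under partial traces, and \eqref{eq:deF} holds for some $\nu$.

By \eqref{eq:twobody}, the form $h_{12}+\frac\eps2g(x_1)\cdot g(x_2)$ is closed and bounded below on $H^s(\R^{2d})$. Its expectation is thus lower semicontinuous in trace norm, and
\begin{align*}
\int\Big(\EH[u]+\frac\eps2\sum_{r=1}^d\av{g_r}_u^2\Big)\dd\nu(u)\leq\liminf_{N\to\infty}\frac1N\av{H_N^\eps}_{\Phi_N}\leq\eH ,
\end{align*}
where $\EH:=+\infty$ outside $H^s(\R^d)$. By Assumption \ref{ass:I} and \eqref{eq:phase}, $\nu$ is concentrated on the functions $e^{i\theta}u_0(\,\cdot-y)$ with $y\in\cL$. As $\cL$ is countable, some $y$ carries a mass $\nu_0>0$. After translating all $\Phi_N$ by $-y$, we may assume that $y=0$. On the eigenspace $\{\cN=n\}$, the expectation of $P_1\cdots P_k$ in a state is $\binom{N-n}{k}/\binom Nk\leq(1-n/N)^k$. Hence
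\begin{align*}
\nu_0\leq\lim_{N\to\infty}\av{P_1\cdots P_k}_{\Phi_N}\leq\liminf_{N\to\infty}\av{\one(\cN\leq\delta N/2)}_{\Phi_N}+(1-\delta/2)^k,
\end{align*}
and letting $k\to\infty$ we obtain
\begin{align}
\label{eq:weight}
\liminf_{N\to\infty}\av{\one(\cN\leq\delta N/2)}_{\Phi_N}\geq\nu_0>0 .
\end{align}

\emph{Step 3: The cutoff.} Put $\widetilde H:=H_N^\eps-E_N^\eps$ and $\Pi_n:=\one(\cN=n)$. We have $0\leq\widetilde H\leq C\sum_j(T_j+1)$ and
\begin{align*}
\sum_n\Pi_nT_j\Pi_n=(PTP+QTQ)_j\leq2T_j+C,
\end{align*}
so that $\sum_n\av{\widetilde H}_{\Pi_n\Phi_N}\leq CN$. Let $\vartheta(n):=\frac\pi2\min\{1,n/(\delta N)\}$, and set $\Phi':=\cos\vartheta(\cN)\,\Phi_N$ and $\Phi'':=\sin\vartheta(\cN)\,\Phi_N$. A two-body operator changes $\cN$ by at most two. Using the Cauchy--Schwarz inequality for the form $\widetilde H$, we find
\begin{align*}
\av{\widetilde H}_{\Phi'}+\av{\widetilde H}_{\Phi''}-\av{\widetilde H}_{\Phi_N}
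&=\sum_{|n-n'|\leq2}\big[\cos\big(\vartheta(n)-\vartheta(n')\big)-1\big]\av{\Pi_n\Phi_N,\widetilde H\,\Pi_{n'}\Phi_N}\\
&\leq\frac{C}{\delta^2N^2}\sum_n\av{\widetilde H}_{\Pi_n\Phi_N}\leq\frac{C}{\delta^2N}.
\end{align*}
With \eqref{eq:PhiN} and $\av{\widetilde H}_{\Phi''}\geq0$, this gives $\av{\widetilde H}_{\Phi'}\to0$. Moreover, $\Phi'$ lies in the range of $\one(\cN\leq\delta N)$, and $\liminf\|\Phi'\|^2\geq\nu_0/2$ by \eqref{eq:weight}. Take $\Psi_N:=\Phi'/\|\Phi'\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BEC}]
By Lemma \ref{lem:pin}, the states of Proposition \ref{prop:cond} satisfy $\av{H_N}_{\Psi_N}\leq E_N+C\sqrt\eps+o(1)$. They also satisfy $\av{\gamma_N^{(1)}}_{u_0}=1-\av{\cN}_{\Psi_N}/N\geq1-\delta$. The theorem follows by letting $\eps=\delta$ tend to zero sufficiently slowly as $N\to\infty$.
\end{proof}

\section{Excitations in Fock Space}
\label{sec:Fock}

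Let $\eps\in[0,1]$. The pair interaction of $H_N^\eps$ is $v_\eps(x,y):=v(x-y)+\eps\,g(x)\cdot g(y)$. By \eqref{eq:phase}, the functions $\phi_r:=g_ru_0$ lie in $\cH_0$, and $\int v_\eps(x,y)u_0(y)^2\dd y=V(x)$. So the pinning does not change $D$, while $K$ is replaced by
\begin{align*}
K_\eps:=K+\eps\sum_{r=1}^d|\phi_r\rangle\langle\phi_r| .
\end{align*}
Accordingly we define
\begin{align*}
B_\eps:=\frac12\sum_{i,j\geq1}\av{u_i,K_\eps u_j}\,a_ia_j,\qquad\bH_\eps:=\dG(D+K_\eps)+B_\eps+B_\eps^\dagger,
\end{align*}
so that $\bH_0=\bH$. The number operator on $\cF_0$ is again denoted by $\cN$. Note that $\cN\leq\bS$.

For $\psi\in\cH_0\otimes\cH_0$, the Cauchy--Schwarz inequality and \eqref{eq:twobody} give $|\av{u_0\otimes u_0,v_\eps\psi}|\leq C\|S_1^{1/2}\psi\|$. In other words,
\begin{align}
\label{eq:HS}
\|K_\eps S^{-1/2}\|_{\mathrm{HS}}\leq C .
\end{align}
For an $n$-particle vector $\Phi_n$, this implies $\|B_\eps\Phi_n\|\leq C\sqrt{n(n-1)}\,\|S_1^{1/2}\Phi_n\|=C\sqrt{n-1}\,\|\bS^{1/2}\Phi_n\|$. Consequently
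\begin{align}
\label{eq:pair}
|\av{\Phi',B_\eps\Phi}|\leq C\|(\cN+1)^{1/2}\Phi'\|\,\|\bS^{1/2}\Phi\|,\qquad\pm\bH_\eps\leq C(\bS+1).
\end{align}

Every $\Psi\in\bigotimes_{\mathrm s}^NL^2(\R^d)$ can be written uniquely as
\begin{align*}
\Psi=\sum_{n=0}^N\frac{(a_0^\dagger)^{N-n}}{\sqrt{(N-n)!}}\,\Phi_n,\qquad\Phi_n\in\textstyle\bigotimes_{\mathrm s}^n\cH_0,
\end{align*}
where $a_0:=a(u_0)$. The excitation map $U_N\Psi:=(\Phi_n)_{n\leq N}$ of \cite{LNSS} is unitary onto $\cF_{\leq N}$, where $\cF_{\leq M}:=\one(\cN\leq M)\cF_0$. It identifies the form domain of $H_N$ with that of $\bS$ in $\cF_{\leq N}$. For $i,j\geq1$ it leaves $a_i^\dagger a_j$ unchanged, and it turns $a_0^\dagger a_0$ into $N-\cN$ and $a_0^\dagger a_0^\dagger a_ia_j$ into $\sqrt{(N-\cN)(N-\cN-1)}\,a_ia_j$.

The following estimate is that of \cite[Proposition 5.1]{LNSS}, adapted to our assumptions. Centering the interaction, as in \cite{BPS}, shortens its proof.

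\begin{lem}
\label{lem:expand}
Let $1\leq M\leq N$ and $\eps\in[0,1]$. If $\Phi\in\cF_{\leq M}$ is a state in the form domain of $\bS$ and $\Psi:=U_N^{-1}\Phi$, then
\begin{align*}
\big|\av{H_N^\eps}_\Psi-N\eH-\av{\bH_\eps}_\Phi\big|\leq C\sqrt{M/N}\,\av{\bS+1}_\Phi .
\end{align*}
\end{lem}

\begin{proof}
Put $\widetilde v(x,y):=v_\eps(x,y)-V(x)-V(y)+\av{V}_{u_0}$. Since $\eH=\muH-\frac12\av{V}_{u_0}$,
\begin{align*}
H_N^\eps-N\eH=\sum_jD_j+\frac1{N-1}\sum_{i<j}\widetilde v(x_i,x_j).
\end{align*}
By construction $P_1\widetilde vP_1=P_2\widetilde vP_2=0$. Inserting $1=P+Q$ on both sides of $\widetilde v$, in both variables, therefore leaves
\begin{align*}
\widetilde v&=\big(Q_1P_2\,v_\eps P_1Q_2+P_1P_2\,v_\eps Q_1Q_2+\text{h.c.}\big)+R,\\
R&:=Q_1Q_2\,\widetilde v\,Q_1Q_2+\big(Q_1Q_2\,\widetilde v\,(Q_1P_2+P_1Q_2)+\text{h.c.}\big).
\end{align*}
In the first line we could replace $\widetilde v$ by $v_\eps$, because functions of a single variable do not contribute there. Applying $U_N$, we obtain the identity
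\begin{align*}
\av{H_N^\eps}_\Psi-N\eH=\Big\langle\dG(D)+\frac{N-\cN}{N-1}\dG(K_\eps)\Big\rangle_\Phi+2\,\mathrm{Re}\,\av{\beta(\cN)B_\eps}_\Phi+\frac N2\av{R}_\Psi,
\end{align*}
with $\beta(n):=\sqrt{(N-n)(N-n-1)}/(N-1)$. For $n\leq M$, both $\beta(n)$ and $(N-n)/(N-1)$ differ from $1$ by at most $2M/N$. By \eqref{eq:pair} and the boundedness of $K_\eps$, replacing them by $1$ causes an error of at most $C(M/N)\av{\bS+1}_\Phi$.

It remains to bound $R$. By \eqref{eq:twobody} we have $|\widetilde v|\leq C(T_j+1)$ for $j=1$ and for $j=2$. Hence
\begin{align*}
\av{|\widetilde v|}_{Q_1Q_2\Psi}&\leq C\av{S_1Q_2}_\Psi=C\,\frac{\av{\bS(\cN-1)}_\Phi}{N(N-1)}\leq\frac{CM}{N^2}\av{\bS}_\Phi,\\
\av{|\widetilde v|}_{Q_1P_2\Psi}&\leq C\av{T+1}_{u_0}\|Q_1\Psi\|^2\leq\frac CN\av{\bS}_\Phi .
\end{align*}
The Cauchy--Schwarz inequality now gives $N|\av{R}_\Psi|\leq C\big(M/N+\sqrt{M/N}\big)\av{\bS}_\Phi$.
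\end{proof}

\section{The Ground State Energy to Second Order}
\label{sec:energy}

In this section Assumption \ref{ass:II} holds as well.

\subsection{The Bogoliubov Operators}

The following lower bound is known from \cite{NNS}. We prove it by completing a square. An operator is called real if it commutes with complex conjugation.

\begin{lem}
\label{lem:square}
Let $A$ be a real self-adjoint operator on $\cH_0$ with $\pm K_\eps\leq A$ and $cS\leq A\leq c^{-1}S$ for some $c>0$. Then the form $\dG(A)+B_\eps+B_\eps^\dagger$ is closable and bounded below by $-\frac12\|K_\eps A^{-1/2}\|_{\mathrm{HS}}^2>-\infty$.
\end{lem}

\begin{proof}
The Hilbert--Schmidt norm is finite by \eqref{eq:HS}. With $b_n:=a(A^{1/2}u_n)+a^\dagger(K_\eps A^{-1/2}u_n)$, the canonical commutation relations give
\begin{align*}
2\big(\dG(A)+B_\eps+B_\eps^\dagger\big)+\|K_\eps A^{-1/2}\|_{\mathrm{HS}}^2=\sum_{n\geq1}b_n^\dagger b_n+\dG\big(A-K_\eps A^{-1}K_\eps\big)
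\end{align*}
on the form domain of $\bS$. Since $\|A^{-1/2}K_\eps A^{-1/2}\|\leq1$, we have $K_\eps A^{-1}K_\eps\leq A$. The right side is thus a sum of non-negative closable forms.
\end{proof}

\begin{lem}
\label{lem:coercive}
The form $\bH$ is bounded below and closable. For every $\eps\in(0,1]$ there are $c_\eps,C_\eps>0$ such that
\begin{align}
\label{eq:coercive}
\bH_\eps\geq\bH-\tfrac12d\eps\qquad\text{and}\qquad\bH_\eps\geq c_\eps\bS-C_\eps .
\end{align}
\end{lem}

\begin{proof}
The operators $D$ and $K_\eps$ are real, so it suffices to check inequalities between them on real functions. Both $D$ and $D+2K_\eps$ differ from $S$ by a bounded operator. If either of them is bounded below by a positive constant, it is therefore also bounded below by a positive multiple of $S$. For $D$ this is the case by Assumption \ref{ass:II}. Moreover $D+2K\geq0$, because $u_0$ is a minimizer. So Lemma \ref{lem:square} applies with $\eps=0$ and $A=D+K\geq\frac12D$, which proves the first claim. The first inequality in \eqref{eq:coercive} follows from $\|\phi_r\|\leq1$ and
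\begin{align*}
\bH_\eps-\bH=\frac\eps2\sum_{r=1}^d\Big[\big(a(\phi_r)+a^\dagger(\phi_r)\big)^2-\|\phi_r\|^2\Big].
\end{align*}

For the second inequality we show that $D+2K_\eps$ has a gap. By Assumption \ref{ass:II}, the map $y\mapsto u_0(\,\cdot-y)$ is differentiable in $H^s(\R^d)$. In view of \eqref{eq:conv}, we may differentiate the Euler--Lagrange equation for $u_0(\,\cdot-y)$ with respect to $y$. This gives $(D+2K)\partial_ru_0=0$ in the sense of forms; note that $\partial_ru_0\in\cH_0$. An integration by parts shows that
\begin{align}
\label{eq:transversal}
\av{\phi_r,\partial_{r'}u_0}=-\frac{\kappa\rho_r}{2}\,\delta_{rr'} .
\end{align}
Write a real $f\in\cH_0\cap H^s(\R^d)$ as $f=f_\perp+\sum_rt_r\partial_ru_0$, with $f_\perp$ orthogonal to all $\partial_ru_0$. Then $\av{D+2K}_f=\av{D+2K}_{f_\perp}\geq\eta\|f_\perp\|^2$, while \eqref{eq:transversal} gives $|t_r|\leq C(|\av{\phi_r,f}|+\|f_\perp\|)$. Hence
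\begin{align*}
\|f\|^2\leq C\Big(\av{D+2K}_f+\sum_r|\av{\phi_r,f}|^2\Big)\leq\frac C\eps\,\av{D+2K_\eps}_f .
\end{align*}
So there is a $c_\eps>0$ with $D\geq2c_\eps S$ and $D+2K_\eps\geq2c_\eps S$. The operator $A:=D+K_\eps-c_\eps S$ then satisfies $A\pm K_\eps\geq c_\eps S$, and Lemma \ref{lem:square} shows that $\bH_\eps-c_\eps\bS$ is bounded below.
\end{proof}

\subsection{Upper Bound}

By definition, $\inf\sigma(\bH)$ is the infimum of $\av{\bH}_\Phi$ over states in the form domain of $\bS$. Since $\bS$ commutes with $\cN$, the bound \eqref{eq:pair} allows us to restrict the infimum to states that lie in $\cF_{\leq M}$ for some $M$. For such a $\Phi$, Lemma \ref{lem:expand} with $\eps=0$ gives $E_N\leq N\eH+\av{\bH}_\Phi+o(1)$. Therefore
\begin{align}
\label{eq:upper}
\limsup_{N\to\infty}\,(E_N-N\eH)\leq\inf\sigma(\bH).
\end{align}

\subsection{Lower Bound}

Fix $\eps,\delta\in(0,1]$, let $\Psi_N$ be the states of Proposition \ref{prop:cond}, and put $\Phi_N:=U_N\Psi_N\in\cF_{\leq\delta N}$. Lemma \ref{lem:expand} and the second inequality in \eqref{eq:coercive} give, as $N\to\infty$,
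\begin{align*}
E_N^\eps-N\eH+o(1)&\geq\av{\bH_\eps}_{\Phi_N}-C\sqrt\delta\,\av{\bS+1}_{\Phi_N}\\
&\geq\big(1-C'_\eps\sqrt\delta\big)\av{\bH_\eps}_{\Phi_N}-C''_\eps\sqrt\delta .
\end{align*}
For small $\delta$ the factor in front of $\av{\bH_\eps}_{\Phi_N}$ is positive, so we may insert the first inequality in \eqref{eq:coercive}. Letting $N\to\infty$ and then $\delta\to0$, we obtain
\begin{align*}
\liminf_{N\to\infty}\,(E_N^\eps-N\eH)\geq\inf\sigma(\bH)-\tfrac12d\eps .
\end{align*}
Finally, Lemma \ref{lem:pin} removes the pinning:
\begin{align*}
\liminf_{N\to\infty}\,(E_N-N\eH)\geq\inf\sigma(\bH)-\tfrac12d\eps-C\sqrt\eps .
\end{align*}
As $\eps>0$ is arbitrary, this and \eqref{eq:upper} prove Theorem \ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{B}
N.~Bogoliubov.
\newblock On the theory of superfluidity.
\newblock {\em J. Phys. (USSR)}, 11:23--32, 1947.

\bibitem{BPS}
L.~Bo{\ss}mann, S.~Petrat, and R.~Seiringer.
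\newblock Asymptotic expansion of low-energy excitations for weakly interacting bosons.
\newblock {\em Forum Math. Sigma}, 9:e28, 2021.

\bibitem{BS}
M.~Brooks and R.~Seiringer.
\newblock Validity of Bogoliubov's approximation for translation-invariant Bose gases.
\newblock {\em Probab. Math. Phys.}, 3:939--1000, 2022. arXiv:2111.13864.

\bibitem{BS2}
M.~Brooks and R.~Seiringer.
\newblock The Fr\"ohlich polaron at strong coupling -- Part I: The quantum correction to the classical energy.
\newblock arXiv:2207.03156.

\bibitem{GL}
D.H.~Gloeckner and R.D.~Lawson.
\newblock Spurious center-of-mass motion.
\newblock {\em Phys. Lett. B}, 53:313--318, 1974.

\bibitem{GS}
P.~Grech and R.~Seiringer.
\newblock The excitation spectrum for weakly interacting bosons in a trap.
\newblock {\em Commun. Math. Phys.}, 322:559--591, 2013.

\bibitem{HM}
R.L.~Hudson and G.R.~Moody.
\newblock Locally normal symmetric states and an analogue of de Finetti's theorem.
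\newblock {\em Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 33:343--351, 1976.

\bibitem{LL}
E.~Lenzmann and M.~Lewin.
\newblock On singularity formation for the $L^2$-critical Boson star equation.
\newblock {\em Nonlinearity}, 24:3515--3540, 2011.

\bibitem{Lew}
M.~Lewin.
\newblock Geometric methods for nonlinear many-body quantum systems.
\newblock {\em J. Funct. Anal.}, 260:3535--3595, 2011.

\bibitem{LNR}
M.~Lewin, P.T.~Nam, and N.~Rougerie.
\newblock Derivation of Hartree's theory for generic mean-field Bose systems.
\newblock {\em Adv. Math.}, 254:570--621, 2014.

\bibitem{LNSS}
M.~Lewin, P.T.~Nam, S.~Serfaty, and J.P.~Solovej.
\newblock Bogoliubov spectrum of interacting Bose gases.
\newblock {\em Commun. Pure Appl. Math.}, 68:413--471, 2015.

\bibitem{LS}
E.H.~Lieb and J.P.~Solovej.
\newblock Ground state energy of the one-component charged Bose gas.
\newblock {\em Commun. Math. Phys.}, 217:127--163, 2001.

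\bibitem{NNS}
P.T.~Nam, M.~Napi\'orkowski, and J.P.~Solovej.
\newblock Diagonalization of bosonic quadratic Hamiltonians by Bogoliubov transformations.
\newblock {\em J. Funct. Anal.}, 270:4340--4368, 2016.

\bibitem{NS}
P.T.~Nam and R.~Seiringer.
\newblock Collective excitations of Bose gases in the mean-field regime.
\newblock {\em Arch. Ration. Mech. Anal.}, 215:381--417, 2015.

\bibitem{S}
R.~Seiringer.
\newblock The excitation spectrum for weakly interacting bosons.
\newblock {\em Commun. Math. Phys.}, 306:565--578, 2011.

\bibitem{St}
E.~St{\o}rmer.
\newblock Symmetric states of infinite tensor products of $C^*$-algebras.
\newblock {\em J. Funct. Anal.}, 3:48--68, 1969.

\bibitem{We}
A.~Wehrl.
\newblock Three theorems about entropy and convergence of density matrices.
\newblock {\em Rep. Math. Phys.}, 10:159--163, 1976.

\end{thebibliography}

\end{document}
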